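\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Flag-transitive, point-imprimitive symmetric designs]{A shorter proof of Montinaro's theorem on flag-transitive, point-imprimitive symmetric designs with $k>\lambda(\lambda-3)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
Suppose that a flag-transitive group of a symmetric $2$-$(v,k,\lambda)$ design preserves a non-trivial partition of the points, and that some block contains three points of one class. Montinaro showed that, if $k>\lambda(\lambda-3)/2$, the design is one of five known designs with parameters $(45,12,3)$ or $(96,20,4)$. We give a shorter, computer-free proof. Counting and Sylow arguments replace the classification of the designs induced on the classes.
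\end{abstract}

\maketitle

\section{Introduction and Main Result}

A \emph{symmetric $2$-$(v,k,\lambda)$ design} $\cD=(\cP,\cB)$ consists of $v$ points and $v$ blocks, each block being a set of $k$ points, such that any two points lie on exactly $\lambda$ blocks. Interchanging points and blocks gives the \emph{dual} design, which has the same parameters. We always assume that $2<k<v$. A group $G$ of automorphisms of $\cD$ is \emph{flag-transitive} if it is transitive on the incident point-block pairs, called \emph{flags}. It is \emph{point-imprimitive} if it preserves a non-trivial partition of $\cP$, whose members we call \emph{classes}.

For designs with such a group, O'Reilly Regueiro \cite{ORR} bounded $k$ in terms of $\lambda$, and Praeger and Zhou \cite{PZ} listed the feasible parameters with $k>\lambda(\lambda-3)/2$. The examples with parameters $(45,12,3)$ and $(96,20,4)$ were determined by Praeger \cite{P} and by Law, Praeger and Reichard \cite{LPR} respectively. Montinaro \cite{Mo} then obtained the theorem below, and in \cite{MoSeq} he treated the designs whose blocks meet each class in at most two points.

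\begin{theorem}\label{main}
Let $G$ be a flag-transitive automorphism group of a symmetric $2$-$(v,k,\lambda)$ design $\cD$ with $k>\lambda(\lambda-3)/2$. Suppose that $G$ preserves a non-trivial partition $\Sigma$ of the points, and that some block meets some class in at least $3$ points. Then $\cD$ is isomorphic to one of the following:
\begin{enumerate}
\item the $2$-$(45,12,3)$ design of \cite[Construction 4.2]{P};
\item one of the four $2$-$(96,20,4)$ designs of \cite{LPR}.
\end{enumerate}
\end{theorem}

The proof in \cite{Mo} (we refer to its arXiv version) first identifies the design induced on a class. This requires the classification of flag-transitive $2$-$(k^2,k,\lambda)$ designs with $\lambda\mid k$, which occupies three further papers \cite{MF,Mo1,Mo2}, together with those of the flag-transitive affine planes and of the primitive groups of rank $3$. The resulting cases are eliminated with Aschbacher's theorem, the results of \cite{BP}, exponential Diophantine equations and a computer calculation. Our proof uses none of these. It still depends on the classification of the finite simple groups, through the list of $2$-transitive groups and a bound on outer automorphism groups.

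We proceed as follows. By \cite{PZ} the parameters are of one of two types. For type 1, a double count (Lemma \ref{key}) transfers divisibility of orbit lengths from $\Sigma$ to a single class. Applied to Sylow normalizers, it shows that the kernel of $G$ on $\Sigma$ is an elementary abelian group extended by a cyclic one. The resulting module is too small for $G^\Sigma$ unless $\lambda\leq4$ or $\lambda=16$, and the last value is excluded by hand. For type 2, the group induced on a class is affine. Counting fixed points bounds the order of the pointwise stabilizer of a class, and $G$ is then too small to be flag-transitive. (The corresponding count at the end of \cite[Section 6]{Mo} assumes that the blocks through two points of different classes have distinct traces on one of these classes. We do not see how to justify this, and do not use it.)

Several ideas come from earlier work. The division into types, the $2$-transitivity on $\Sigma$ in type 1, the statement of Lemma \ref{basic}(2), the use of Lander's bound and the analysis of triples in Proposition \ref{aff2} follow \cite{Mo}. Lander's bound is combined with Sylow and Frattini arguments in \cite{MoSeq}. The treatment of product actions in Proposition \ref{affine} is the standard one of \cite{ORR,ADO}. Lemma \ref{double} concerns an analogue of Schl\"afli's double-six, and Proposition \ref{struct} contains the classical parity argument for hyperovals. No result of \cite{Mo,MoSeq} is assumed.

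\section{The orbits and the fixed points of $G$}

Throughout, $\cD$, $G$ and $\Sigma$ are as in Theorem \ref{main}, and $\Sigma$ has $d$ classes of size $c$. Let $K$ be the kernel of $G$ on $\Sigma$. Fix $\Delta\in\Sigma$ and $x\in\Delta$. Put $H=G_\Delta$, let $L$ be the kernel of $H$ on $\Delta$, and let $X=H^\Delta\cong H/L$. Let $\cB_\Delta$ be the set of blocks meeting $\Delta$. We first state the results that we quote.

\begin{theorem}[{\cite[Theorem 1.1]{PZ}}]\label{PZ}
There is a constant $k_0\geq3$ such that each block meets each class in $0$ or $k_0$ points, and $\cD$ is of one of the following types:
\begin{enumerate}
\item $(k,c,d,k_0)=(\lambda(\lambda+1),\,\lambda^2,\,\lambda+2,\,\lambda)$;
\item $(k,c,d,k_0)=\left(\frac{\lambda(\lambda+5)}{2},\,\lambda+6,\,\frac{\lambda^2+4\lambda-1}{4},\,3\right)$, with $\lambda\equiv1,3\pmod 6$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{see \cite[Section 2]{Ka85}}]\label{list}
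A finite $2$-transitive group is affine or almost simple. In the almost simple case its socle and degree are as follows:
\begin{enumerate}
\item[(a)] $A_n$, of degree $n$;
\item[(b)] $PSL_e(q)$, acting on the $(q^e-1)/(q-1)$ points of a projective space;
\item[(c)] $PSU_3(q)$ or ${}^2G_2(q)'$, of degree $q^3+1$ with $q\geq3$, or $Sz(q)$, of degree $q^2+1$ with $q\geq8$;
\item[(d)] $Sp_{2e}(2)$, of degree $2^{e-1}(2^e\pm1)$ with $e\geq3$;
\item[(e)] $PSL_2(11)$ $(11)$, $M_{11}$ $(11,12)$, $M_{12}$ $(12)$, $A_7$ $(15)$, $M_{22}$ $(22)$, $M_{23}$ $(23)$, $M_{24}$ $(24)$, $HS$ $(176)$ or $Co_3$ $(276)$.
\end{enumerate}
For an affine group of degree $3^a$, with $a\geq3$ and $a\neq4$, either $a=6$ and the point stabilizer is $SL_2(13)$, or $3^a=q^e$ with $e\geq1$ and the point stabilizer is a subgroup of $\Gamma L_e(q)$ having $SL_e(q)$ or $Sp_e(q)$ as a normal subgroup.
\end{theorem}

\begin{theorem}\label{facts}
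The following hold:
\begin{enumerate}
\item If a non-abelian simple group $T$ has a proper subgroup of index $n$, then $|\Out(T)|<n$ \cite[Lemma 2.7]{AG}.
\item For $q$ even and $a\geq6$, every proper irreducible subgroup of $SL_a(q)$ has index greater than $q^{2a-2}$ \textup{(}a consequence of \cite[Theorem 1]{Ka79}; see also \cite{Li}\textup{)}.
\item A proper subgroup of $SL_n(q)$ or $Sp_n(q)$ of index coprime to $q$ lies in a maximal parabolic subgroup \textup{(}Tits' lemma \cite[(1.6)]{Se}\textup{)}.
\item The irreducible $2$-modular Brauer characters of $PSL_2(17)$ have degrees $1$, $8$ and $16$ \cite{AtMod}.
\end{enumerate}
\end{theorem}

We also use standard finite group theory, including the Feit--Thompson theorem and the theorems of Burnside and Jordan on permutation groups \cite{DM}. From number theory we need Zsigmondy's theorem and Bertrand's postulate. The latter gives, for $\lambda\geq7$, a prime $r$ with
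\begin{equation}\label{bert}
(\lambda+1)/2<r<\lambda-1.
\end{equation}

\begin{lemma}\label{fix}
The following hold:
\begin{enumerate}
\item A non-identity automorphism of $\cD$ fixes as many points as blocks, and this number is at most $k+\sqrt{k-\lambda}$.
\item If $F\subseteq\cP$ and $F^*\subseteq\cB$, the number of flags in $F\times F^*$ is at most $k|F||F^*|/v+\sqrt{(k-\lambda)|F||F^*|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 3.1 and Corollary 3.7]{La}. Part (2) is the usual eigenvalue bound (cf.\ \cite{Ha}): the incidence matrix has singular value $k$ on the all-one vector and $\sqrt{k-\lambda}$ on its orthogonal complement.
\end{proof}

\begin{lemma}\label{count}
The following hold:
\begin{enumerate}
\item The integer $k/\lambda$ divides the length of each $G_x$-orbit on $\cP\setminus\{x\}$.
\item Given a non-trivial $G$-invariant partition with classes of size $c'$, each block meets each class in $0$ or $k'$ points, where $k(k'-1)=\lambda(c'-1)$. Exactly $\lambda(c'/k')^2$ blocks meet two given classes.
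\item $H$ is transitive on the $ck/k_0$ blocks of $\cB_\Delta$. If $N\trianglelefteq H$ and $N\leq L$, the $N$-orbits on $\cB_\Delta$ have a common length $\ell(N)$, which divides $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$ blocks through $x$ meet a $G_x$-orbit $O\neq\{x\}$ in equally many points, so $k$ divides $\lambda|O|$. In (2), $k'$ is constant by flag-transitivity, and the formulas follow by counting the blocks through pairs of points. The transitivity in (3) also follows from flag-transitivity. So the orbits of the normal subgroup $N$ have equal length, and $N$ permutes the $\lambda$ blocks through two points of $\Delta$.
\end{proof}

\section{The case where $\cD$ is of type 1}

This section and the next are devoted to the following result.

\begin{theorem}\label{t1}
If $\cD$ is of type 1, then $\lambda=3$ or $4$.
\end{theorem}

Suppose that $\cD$ is of type 1 with $\lambda\geq5$. Write $\Sigma=\{\Delta_i:i\in I\}$, where $I=\{1,\dots,\lambda+2\}$ and $\Delta_1=\Delta$, and put $I'=I\setminus\{1\}$. Each block misses exactly one class. Let $\Delta_j^*$ be the set of the $\lambda^2$ blocks missing $\Delta_j$, and let $\cB_j(x)$ consist of those containing $x$. By Lemma \ref{fix}, a non-identity element of $G$ fixes at most $\lambda(\lambda+2)$ points. In particular, it cannot fix two classes pointwise.

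\begin{lemma}\label{basic}
The following hold:
\begin{enumerate}
\item $|\cB_j(x)|=\lambda$ for $j\in I'$, the group $G_x$ is transitive on $I'$, and $G$ is $2$-transitive on $I$.
\item $L\leq K$.
\item If a normal subgroup of $G$ has point-orbits of length $\lambda+2$, then $\lambda$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\lambda^3$ flags $(y,B)$ with $y\in\Delta_j$ and $x\in B$. So $\lambda^2$ blocks through $x$ meet $\Delta_j$, and $\lambda$ miss it. Now (1) follows from flag-transitivity. The $L$-orbits on $I'$ have a common length, which divides $\lambda+1$. They are equivariant images of $L$-orbits on $\cB_\Delta$, so this length also divides $\lambda$. This gives (2). In (3), Lemma \ref{count}(2) yields $k'=2$ and $4\mid\lambda(\lambda+2)^2$.
\end{proof}

By (1), the dual of $\cD$ with the partition $\{\Delta_j^*\}$ is again of type 1. Hence every statement below has a dual. We shall also use the following remark:
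\begin{equation}\label{div}
\text{if } n\mid\lambda^2 \text{ and } n\equiv1 \pmod{\lambda+1}, \text{ then } n=1 \text{ or } n=\lambda^2.
\end{equation}
Indeed, $\lambda^2/n$ satisfies the same congruence, and $(\lambda+2)^2>\lambda^2$.

\begin{lemma}\label{key}
Let $M\leq G_x$, and suppose that $t$ divides the length of every $M$-orbit on $I'$. Then $t$ divides the length of every $M$-orbit on $\Delta\setminus\{x\}$. In particular, $X$ is primitive.
\end{lemma}

\begin{proof}
Let $\Gamma$ be such an orbit. There are $\lambda|\Gamma|$ flags $(y,B)$ with $y\in\Gamma$ and $x\in B$. The number of those with $B\in\Delta_j^*$ depends only on the $M$-orbit of $j$, so $t\mid\lambda|\Gamma|$. As $t\mid\lambda+1$, we get $t\mid|\Gamma|$. For primitivity, take $M=G_x$ and apply (\ref{div}) to the size of a block of imprimitivity containing $x$.
\end{proof}

\begin{lemma}\label{sylow}
Let $1\neq N\trianglelefteq G$ with $N\leq K$, and let $S$ be a Sylow $s$-subgroup of $N_x$.
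\begin{enumerate}
\item $N$ is transitive on each $\Delta_i$ and on each $\Delta_j^*$.
\item The number of points of $\Delta$ fixed by $S$ is congruent to $1$ modulo $\lambda+1$.
\item If $s$ divides $|N|$ but not $\lambda$, then $s\mid\lambda-1$ and $N_x$ is transitive on $\cB_j(x)$ for each $j\in I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the primitivity of $X$ and its dual. By the Frattini argument $N_{G_x}(S)$ is transitive on $I'$, so (2) follows from Lemma \ref{key}.

In (3), $S$ is a non-trivial Sylow subgroup of $N$. Hence $G=NN_G(S)$, and $S$ fixes the same number of points in every class. This number is at most $\lambda$, so it is $1$ by (2). Dually, $S$ fixes exactly one block of $\Delta_j^*$. Since $N_x\trianglelefteq G_x$, the $N_x$-orbits on $\cB_j(x)$ have a common length dividing $\lambda$, so each contains a block fixed by $S$. Thus there is only one orbit, and $\lambda\equiv1\pmod s$.
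\end{proof}

\begin{proposition}\label{kernel}
$K\neq1$.
\end{proposition}

\begin{proof}
Suppose that $K=1$. Then $G$ is a $2$-transitive group of degree $\lambda+2$, and $\lambda^3$ divides $|H|$ because $ck$ does. Also $H$ is faithful and primitive on $\Delta$. A non-trivial abelian normal subgroup of $H$ would have order $\lambda^2$, and its orbits on $I'$ would have a common length dividing $\lambda+1$. It would therefore lie in $K$. So there is no such subgroup, which excludes (b) and (c) of Theorem \ref{list}. In (e), $\lambda$ is one of $9,10,13,20,21,22,174,274$, and $\lambda^3\nmid|G|$.

If $G$ is affine, then $\lambda+2=2^e$ by Lemma \ref{basic}(3), so $(2^{e-1}-1)^3$ divides $|GL_e(2)|$. A primitive prime divisor of $2^{e-1}-1$, or the prime $7$ when $e=7$, shows that this is false.

In case (a), $\lambda^3\mid(\lambda+1)!$ gives $\lambda\geq7$. The prime $r$ of (\ref{bert}) does not divide $|H:G_x|=\lambda^2$, so $G_x$ contains an $r$-cycle. Since $G_x$ is transitive on $I'$ and $2r>|I'|$, it is primitive there. By Jordan's theorem it contains $A_{\lambda+1}$, which is absurd.

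In case (d), $\lambda+1=(2^e-\varepsilon)(2^{e-1}+\varepsilon)$ with $\varepsilon=\pm1$. Suppose that $t$ of the $2^{2e}-1$ transvections of $G$ fix $x$. Each transvection fixes at most $v/\lambda$ points, so $t\leq(2^{2e}-1)/\lambda<3$. The map $g\mapsto x^g$ is $G_x$-equivariant, so $\lambda+1$ divides $2^{2e}-1-t$ by Lemma \ref{count}(1). Hence $2^e-\varepsilon$ divides $t$, and $t=0$. Then $2^{e-1}+\varepsilon$ divides $2^e+\varepsilon$, which is false for $e\geq3$.
\end{proof}

\begin{proposition}\label{affine}
We have $\lambda=p^m$ for a prime $p$, and $O_p(K)\neq1$.
\end{proposition}

\begin{proof}
Let $N\leq K$ be a minimal normal subgroup of $G$. By Lemma \ref{sylow}(1) it suffices to show that $N$ is abelian. Suppose not, and write $N^\Delta=T_1\times\dots\times T_e$, with the $T_i$ isomorphic non-abelian simple groups. The kernels of $N$ on the $\lambda+2$ classes are products of simple factors of $N$, and any two of them intersect trivially. Hence
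\begin{equation}\label{many}
N\cap L=1\quad\text{or}\quad e\geq\lambda+1.
\end{equation}

Assume first that $|N|$ is coprime to $\lambda+1$. Let $p$ be a prime divisor of $\lambda$, let $P_0$ be a Sylow $p$-subgroup of $N_x$, and let $P_1$ be a Sylow $p$-subgroup of $N_N(P_0)$. The number $n=|P_1:P_0|=|x^{P_1}|$ does not depend on these Sylow subgroups, divides $\lambda^2$, and exceeds $1$. For a prime $r\mid\lambda+1$, a Sylow $r$-subgroup $R$ of $G_x$ acts coprimely on $N$, so $P_0$ and $P_1$ can be chosen $R$-invariant. By Lemma \ref{key} with $M=R$, the $r$-part of $\lambda+1$ divides $n-1$. As this holds for all $r$, (\ref{div}) gives $n=\lambda^2$.

Thus $\lambda=p^m$, and $P_1$ is transitive on $\Delta$, so $P_0\leq L$. The $p$-part of $|N^\Delta|$ is therefore $p^{2m}$, whence $e\leq2m\leq\lambda$. By (\ref{many}), $P_0=1$. But $N$ is not a $p$-group, so $\lambda$ divides $|N_x|$ by Lemma \ref{sylow}(3), a contradiction.

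Hence some prime divides both $|N|$ and $\lambda+1$, and by Lemma \ref{sylow}(3) it is $2$. So $\lambda$ is odd, and $N_x^\Delta$ contains a Sylow $2$-subgroup of each $T_i$. The projection $U_i$ of $N_x^\Delta$ to $T_i$ normalizes the non-trivial proper subgroup $N_x^\Delta\cap T_i$, so $U_i\neq T_i$. As $G_x$ normalizes $U_1\times\dots\times U_e$, primitivity forces this product to equal $N_x^\Delta$.

Let $\mu\geq5$ be the least of the indices $|T_i:U_i|$, and suppose that $e_1$ factors attain it. Their orbits through $x$ form a $G_x$-invariant set of size $1+e_1(\mu-1)$. Therefore
\[
\lambda+1\mid e_1(\mu-1)\qquad\text{and}\qquad\lambda\geq\mu^{e/2}.
\]
For $e\geq3$ this contradicts $\mu^{e/2}+1>e(\mu-1)$. For $e=2$ it gives $e_1=2$, $\lambda=\mu$ and $\mu+1\mid4$, which is false. So $e=1$, and by (\ref{many}) $N$ is simple.

Let $C=C_G(N)$. Since $N^\Delta$ is not regular, its centralizer in the primitive group $X$ is trivial, and so $C\cap H\leq L$. If $C\nleq K$, then $C$ is transitive on $I$ and has point-orbits of length $\lambda+2$, against Lemma \ref{basic}(3). Hence $NC\leq K$ and $|\Out(N)|\geq|G:K|>\lambda^2$, contrary to Theorem \ref{facts}(1).
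\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $V=O_p(K)$. By primitivity, $V$ induces a regular elementary abelian group on each $\Delta_i$ and each $\Delta_j^*$. So $V$ is elementary abelian, and we write it additively. Let $V_i$ and $W_j$ be its kernels on $\Delta_i$ and $\Delta_j^*$; they have index $\lambda^2$. The action of $G_x$ on $\Delta$ is its linear action on $V/V_1\cong\F_p^{2m}$. By Lemma \ref{fix}(1),
\begin{equation}\label{union}
V_i\cap V_j=W_i\cap W_j=0\quad(i\neq j),\qquad \bigcup_{i\in I}V_i=\bigcup_{j\in I}W_j.
\end{equation}

\begin{lemma}\label{double}
$V_i=W_i$ for each $i$, and the order $\ell$ of this group divides $\lambda$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(V_1)$ and $n=|V_1\cap W_j|$, where $j\neq1$, so that $|V_1|=n\ell$. If $n=1$, the assertion follows from (\ref{union}). Suppose that $n>1$. By (\ref{union}),
\[
n\ell=|V_1\cap W_1|+(\lambda+1)(n-1).
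\]
Reduction modulo $p$ gives $V_1\cap W_1=0$. Then $n(\lambda+1-\ell)=\lambda$, so $n=\ell=\lambda$ and $|V|=\lambda^4$.

Write $V=U\oplus U$, where $V_1=U\oplus0$, $V_2=0\oplus U$ and $V_3$ is the diagonal. For $i\neq2$, $V_i$ is the graph of a linear map $\alpha_i$ of $U$. Here $\alpha_1=0$, $\alpha_3=1$, and the difference of any two of these maps is invertible. For $j\geq4$, the space $W_j$ meets each of $V_1,V_2,V_3$ in $\lambda$ vectors, so $W_j=Y_j\oplus Y_j$ with $|Y_j|=\lambda$. The $\lambda-1$ spaces $Y_j$ are pairwise complementary in $U$, and $\alpha_i$ preserves $Y_j$ if and only if $i\neq j$. Comparing sizes, we get
\begin{equation}\label{fill}
Y_j=\{y\alpha_i:i\neq2,j\}\qquad\text{for }0\neq y\in Y_j.
\end{equation}

Suppose that a linear map $\beta\neq0$ preserves $t\geq3$ of the $Y_j$ and kills a non-zero vector. Then $\ker\beta$ is the direct sum of its intersections with any two of these spaces. So the $t$ intersections have a common order $\kappa$, with $|\ker\beta|=\kappa^2$ and $1<\kappa<\lambda$. From $t(\kappa-1)\leq\kappa^2-1$ we obtain
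\begin{equation}\label{ker}
t\leq\kappa+1\leq\lambda/p+1.
\end{equation}

Let $p$ be odd and $0\neq y\in Y_4$. By (\ref{fill}), $y$ is killed by $\beta=1+\alpha_i$ for some $i\geq5$. This map preserves every $Y_j$ except $Y_i$. So $\lambda-2\leq\lambda/3+1$, whereas $\lambda\geq5$.

Let $p=2$. By (\ref{fill}), each non-zero $y\in Y_5$ is killed by $\beta=1+\alpha_4+\alpha_i$ for exactly one $i\geq6$. Such a map preserves every $Y_j$ except $Y_4$ and $Y_i$. So (\ref{ker}), with $t=\lambda-3$, gives $\lambda=8$ and $\kappa=4$. The seven non-zero vectors of $Y_5$ are then partitioned into sets of size three, a contradiction.
\end{proof}

\begin{proposition}\label{struct}
Either $K=V$, or $p=2$ and $K/V$ is a cyclic group of order dividing $\lambda-1$ which acts faithfully on $V/V_1$.
\end{proposition}

\begin{proof}
A Sylow $p$-subgroup of $K_x$ has a non-zero fixed space in $V/V_1$. By Lemma \ref{sylow}(2) and (\ref{div}), it acts trivially on $\Delta$. So each $K^{\Delta_i}$ has a normal Sylow $p$-subgroup, and hence $V$ is a Sylow $p$-subgroup of $K$.

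Suppose that $K\neq V$. By Lemma \ref{sylow}(3), $K_x$ is transitive on $\cB_j(x)$, and so is its Sylow $p$-subgroup $V_1$. Thus $\ell=\lambda$ and $|V|=\lambda^3$. The blocks of $\cB_j(x)$ are fixed by $V_j=W_j$, so they all meet $\Delta$ in $x^{V_j}$. As two points lie on exactly $\lambda$ blocks, the spaces $(V_1+V_j)/V_1$, $j\in I'$, form a spread of $V/V_1$.

Choose $w\in V$ outside all the $V_i$. For each $i$ there is then exactly one $j$ with $w\in V_i+V_j$. This pairs off the elements of $I$, so $p=2$.

An element of $K$ acting trivially on $V/V_1$ centralizes $V_2+V_3+V_4=V$. It induces a translation on every class, and so lies in $V$. Thus $K/V$ is faithful on $V/V_1$. It preserves every member of the spread, and the endomorphisms doing so form a field over which these members are vector spaces. The assertion follows.
\end{proof}

\begin{lemma}\label{sixteen}
$\lambda=16$, and the socle of $G^\Sigma$ is $PSL_2(17)$.
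\end{lemma}

\begin{proof}
Suppose that $G^\Sigma$ is affine, with socle $A$. Then $\lambda+2$ is a prime power, so $p$ is odd and $K=V$. If $A$ centralized $V$, it would lift to a normal subgroup of $G$ of order $\lambda+2$, against Lemma \ref{basic}(3). So a non-trivial character of $A$ occurs in $V\otimes\overline{\F}_p$, and then all its $\lambda+1$ conjugates do. This gives $p^m+1\leq\dim V\leq3m$, which is false.

We now go through Theorem \ref{list}. In (c) and (d), $\lambda$ is not a prime power: it is $q^3-1$ with $q\geq3$, or $q^2-1$ with $q\geq8$ even, or congruent to $2$ modulo $4$.

In (b), and in (a) with $\lambda\geq7$, the group $H^\Sigma$ has an elementary abelian $r$-subgroup $A\neq1$, with $r\nmid|K|$, whose normalizer has orbits of length at least $\lambda/2$ on the non-trivial characters of $A$. In (a), take the group generated by an $r$-cycle, with $r$ as in (\ref{bert}). In (b), take the normal subgroup of order $q^{e-1}$. Here $q\mid\lambda+1$, and the orbits have length $q^{e-1}-1$ if $e\geq3$, and at least $(q-1)/2$ if $e=2$.

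By Sylow's theorem and the Frattini argument, $A$ and the action of its normalizer lift to $G_x$. The lift is faithful on $V/V_1$ because $L\leq K$. Hence $\lambda/2\leq2m$, that is, $\lambda=8$ or $16$. If $\lambda=8$, the socle is $A_{10}$ or $PSL_2(9)$, so $G_x$ has a subgroup $Z_3\times Z_3$ regular on $I'$. By Lemma \ref{key} it is semiregular on the non-zero vectors of $V/V_1$, which is impossible for a non-cyclic abelian group. If $\lambda=16$, the socle is not $A_{18}$, since $13\nmid|GL_8(2)|$, and we obtain the assertion.

There remain $\lambda=5$ in (a), and $\lambda=9,13$ in (e). Here $K=V$, so $H^\Sigma\leq GL_{2m}(p)$, and $H^\Sigma$ contains $A_4$. For any such $A_4$, the three non-trivial characters of its four-group have the same positive multiplicity in $V/V_1$. So $m=2$, $\lambda=9$, and the four-group fixes a non-zero vector. But now $G^\Sigma$ contains a $2$-transitive $PSL_2(11)$, so we may take $A_4$ inside an $A_5$ transitive on the ten elements of $I'$. The four-group then has only orbits of even length on $I'$, contrary to Lemma \ref{key}.
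\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We exclude the case of Lemma \ref{sixteen} in two steps.

\medskip
\noindent\textbf{(1). Coordinates on $\Delta$.}
By Proposition \ref{struct}, $G_x^\Delta$ has a normal subgroup $R$ of order $17$ centralizing $K_x^\Delta$. It is irreducible on $V/V_1$, so we may identify $\Delta$ with $\F_{256}$ in such a way that $x=0$ and $G_x^\Delta\leq\Gamma L_1(256)$. The latter group induces on $R$ only the Galois group, of order $8$. Hence $G^\Sigma=PSL_2(17)$, and $G_x^\Delta$ maps onto the Galois group. The cyclic group $K/V$ acts by scalars and is centralized by the perfect group $G^\Sigma$, so $K=V$. After rescaling, the stabilizer of $\Delta_2$ in $G_x^\Delta$ is generated by $\varphi:y\mapsto y^2$.

Let $V_0\leq V$ be a minimal normal subgroup of $G$. Its dimension lies between $8$ and $12$, so it is $8$ by Theorem \ref{facts}(4). Thus $V=V_0\oplus V_2$. As $17\nmid|GL_4(2)|$, the group $G$ is trivial on $V/V_0$, and so $G_{\Delta_2}$ centralizes $V_2$. The image of $V_2$ in $\F_{256}$ is therefore fixed pointwise by $\varphi$, and $\ell\leq2$.

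Take $B\in\Delta_2^*$ and put $D=B\cap\Delta$ and $P=H_B$. Then $P\cap V=V_2$ and $PV=H_{\Delta_2}$, so $P/V_2\cong\langle\varphi\rangle$. Since $P$ is transitive on the $16$ points of $D$, we have $\ell=2$. So $P$ is abelian, acts regularly on $D$, and contains the translation $y\mapsto y+1$.

For $y\in\F_{256}$ put $\nu(y)=y^{17}$ and $t(y)=y+y^{16}$. The blocks of $\cB_\Delta$ have traces $uD+y$, one for each pair $u\in R$, $y\in\F_{256}$. Since two points lie on $16$ blocks, each element of $\F_{16}^*$ equals $\nu(y+y')$ for exactly $16$ ordered pairs $y,y'\in D$. Fix $y_0\in D$ and put $\delta(g)=y_0+y_0^g$ for $g\in P$. By regularity,
\begin{equation}\label{norms}
|\{g\in P:\nu(\delta(g))\in Z\}|=|Z|\quad\text{for every $\varphi$-invariant }Z\subseteq\F_{16}^*.
\end{equation}

\noindent\textbf{(2). The contradiction.}
Let $\tr$ be the absolute trace of $\F_{16}$, and put $Q(y)=\tr\nu(y)$. Then $Q(y+1)=Q(y)+\tr t(y)$. Moreover $t(y)=1$ implies $Q(y)=1$, since $z^2+z+\nu(y)$ is then irreducible over $\F_{16}$.

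Say that $g\in P$ has \emph{degree} $i$, taken modulo $8$, if its linear part is $\varphi^i$. In that case $\delta(g'g)=\delta(g)+\delta(g')^{2^i}$. Let $\sigma$ have degree $1$ and put $\tau=\delta(\sigma^4)$; by regularity $\tau\notin\F_2$. As $g$ commutes with $\sigma^4$,
\begin{equation}\label{trace}
t(\delta(g))=\tau+\tau^{2^i}\qquad\text{for $g$ of degree $i$.}
\end{equation}

Let $n_i\leq2$ be the number of elements $g$ of degree $i$ with $Q(\delta(g))=1$. Then $\sum n_i=8$ by (\ref{norms}). Also $n_0=0$, and $n_i=n_{-i}$ by inversion. The map $g\mapsto\tr t(\delta(g))$ is a homomorphism to $\F_2$ vanishing in degree $0$, so $n_2$ is even and $n_1\equiv n_3\pmod2$. Hence $4\mid n_4$, and so $Q(\tau)=0$. Since $t(\tau)=\delta(\sigma^8)\in\F_2$, it follows that $\tau\in\F_{16}$ and $\tr\tau=0$. Thus $\tau+\tau^2\in\F_4$, and by (\ref{trace}) every $t(\delta(g))$ lies in $\F_4$.

By (\ref{norms}), some $y=\delta(g)$ has $\nu(y)\in\F_4\setminus\F_2$. It satisfies a quadratic equation over $\F_4$, so $t(y)=0$ and $y^2=\nu(y)$. Hence $y\in\F_4\setminus\F_2$. If $\tau\notin\F_4$, then (\ref{trace}) forces $g$ to have degree $0$ or $4$, so $y\in\{0,1,\tau,\tau+1\}$, a contradiction. Therefore $\tau+\tau^2=1$.

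Now (\ref{trace}) gives $Q(\delta(g))=1$ for all eight elements $g$ of odd degree. In addition, $y=\delta(\sigma^2)$ lies in $\F_{16}$ and satisfies $y+y^4=\tau$, so $Q(y)=\tr y=\tau+\tau^2=1$. This contradicts $\sum n_i=8$.
\end{proof}

\section{The case where $\cD$ is of type 2}

It remains to establish the following result.

\begin{theorem}\label{t2}
If $\cD$ is of type 2, then $\lambda=3$.
\end{theorem}

Let $\cD$ be of type 2. By Lemma \ref{count}(2), $9$ divides $\lambda(\lambda+6)^2$, so $\lambda\equiv3\pmod6$. Suppose that $\lambda\geq9$, and put $h=(\lambda+5)/2$. Then
\[
k=\lambda h,\qquad c=2h+1,\qquad d-1=h(h-3),\qquad|\cB_\Delta|=ch\lambda/3.
\]
By Lemma \ref{fix}, a non-identity element of $G$ fixes fewer than $ch=k+6h$ points, and equally few blocks. We call the sets $B\cap\Delta$, for $B\in\cB_\Delta$, \emph{triples}.

\begin{lemma}\label{homog}
The group $X$ is $2$-homogeneous, whereas $H_{\Delta'}$ is not $2$-homogeneous on $\Delta$ for any class $\Delta'\neq\Delta$. Moreover, $c\neq15,21,81$.
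\end{lemma}

\begin{proof}
The group $X$ is transitive on the triples. The stabilizer of a triple is transitive on its points, and hence on its $2$-subsets. So $X$ is $2$-homogeneous. Each of the $\lambda c^2/9$ blocks meeting $\Delta$ and $\Delta'$ contains three of the $ch$ pairs of points of $\Delta$. If $H_{\Delta'}$ were transitive on these pairs, then $h$ would divide $\lambda c$, and hence $5$.

If $c=15,21,81$, then $d$ is the prime $29,71,1481$, and a block stabilizer has an orbit on $\Sigma$ of length $k/3=21,50,1000$ respectively. So $G^\Sigma\nleq AGL_1(d)$. By Burnside's theorem and Theorem \ref{list}, $A_d\leq G^\Sigma$. This gives at least $\binom{d}{k/3}>v$ blocks, a contradiction.
\end{proof}

\begin{proposition}\label{aff2}
$X$ is of affine type.
\end{proposition}

\begin{proof}
A $2$-homogeneous group that is not $2$-transitive has odd order, and so is affine. Suppose then that $X$ is almost simple and $2$-transitive. As $c\equiv3\pmod6$ and $c\neq15$, its socle is $A_c$, $PSL_a(q)$, or $PSU_3(q)$ with $q$ even. The number $\lambda'$ of triples through two points $x,y$ divides $\lambda=c-6$, and it is a sum of lengths of $X_{x,y}$-orbits on $\Delta\setminus\{x,y\}$. So $X$ is not $3$-transitive, which excludes $A_c$ and $PSL_2(q)$, where $q=c-1$ is even. In the unitary case $X_{x,y}$ has a subgroup of order $q-1$ semiregular on the other points. Then $q-1\mid q^3-5$, which is false for even $q>2$.

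Hence the socle is $PSL_a(q)$ with $a\geq3$, and $\lambda'$ is $q-1$ or $c-q-1$. The second value exceeds $\lambda/2$, so it requires $q=5$; but $(5^a-1)/4\not\equiv3\pmod6$. Thus $q-1\mid c-6$, so $q$ is even and $q-1\mid a-6$. For $a\leq5$ this leaves $c=7,15,21,31$, all of which are excluded. So $a\geq6$.

Write $q=2^f$. Let $r$ be a primitive prime divisor of $2^{fa}-1$, or let $r=3$ if $(q,a)=(2,6)$. Then $r\mid c$, $r\neq7$, and a Sylow $r$-subgroup of $SL_a(q)$ is irreducible. (In the exceptional case it contains an irreducible element of order $9$.) Since $4(d-1)=(c-1)(c-7)$ is coprime to $r$, a Sylow $r$-subgroup of $H$ fixes a class $\Delta'\neq\Delta$. Now $|H:H_{\Delta'}|<c^2/4<q^{2a-2}$. By Theorem \ref{facts}(2), $H_{\Delta'}^\Delta$ contains $PSL_a(q)$, contrary to Lemma \ref{homog}.
\end{proof}

Thus $c=3^a$ with $a\geq3$ and $a\neq4$, and $X=T:X_0$ with $T\cong\F_3^a$. The group $X_0$ is transitive on the $h$ subgroups of order $3$ of $T$. Also $\lambda=3\mu\geq21$, where $\mu=3^{a-1}-2$ is coprime to $6$.

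An $H$-orbit on $\cP\setminus\Delta$ has length divisible by $v/|G:H|=c$, and also by $h$, by Lemma \ref{count}(1). Write these lengths as $chw_i$, so that $\sum_i w_i=h-3=(\lambda-1)/2$. Each is at least $ch$, so \emph{a non-trivial normal subgroup $N$ of $H$ fixes no point outside $\Delta$}. If moreover $N\leq L$, the orbit-counting lemma gives $|\cB_\Delta|/\ell(N)<|\cB_\Delta|/|N|+ch$, that is,
\begin{equation}\label{burn}
\frac1{\ell(N)}<\frac1{|N|}+\frac3\lambda.
\end{equation}

\begin{lemma}\label{semireg}
A normal subgroup $V$ of $H$ that maps isomorphically onto $T$ is semiregular on $\cB_\Delta$.
\end{lemma}

\begin{proof}
Otherwise $|V_B|=3$ for every $B\in\cB_\Delta$, since $V_B$ is semiregular on $B\cap\Delta$. For a subgroup $Z\leq V$ of order $3$, let $F_Z$ be its set of fixed points, and let $F_Z^*$ be its set of fixed blocks in $\cB_\Delta$. Then $|F_Z|\geq|F_Z^*|=c\lambda/3$. By Lemma \ref{fix}(2), the number of flags in $F_Z\times F_Z^*$ is at most
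\[
|F_Z|\left(\frac{\lambda k}{3d}+\sqrt{k-\lambda}\right)<2\lambda|F_Z|.
\]

Let $z$ be a point with $s=|V_z|>1$. Then $z\notin\Delta$, and $s\leq c/3$ because $V$ does not fix $z$. There are $c\lambda/3$ blocks $B\in\cB_\Delta$ through $z$. Those with $V_B\nleq V_z$ contain at least two further points of $z^V$. So the number of those with $V_B\leq V_z$ is at least
\[
\frac{c\lambda}3-\frac\lambda2\left(\frac cs-1\right)\geq\lambda(s-1),
\]
the inequality being equivalent to $(2s-3)(c/3-s)\geq0$. As $z$ lies in $(s-1)/2$ of the sets $F_Z$, summing over $z$ shows that the sets $F_Z\times F_Z^*$ contain at least $2\lambda\sum_Z|F_Z|$ flags altogether. This is a contradiction.
\end{proof}

\begin{lemma}\label{comp}
$L$ has no components, that is, no quasisimple subnormal subgroups.
\end{lemma}

\begin{proof}
Suppose that the product $E$ of the components is non-trivial, and let $\tau$ be an involution in a component $E_1$. It fixes an odd number of blocks in each $E$-orbit on $\cB_\Delta$, and fewer than $ch$ blocks in all. Hence $\ell(E)>\lambda/3$, so $\ell(E)=\lambda$. There are thus $ch/3$ orbits, each consisting of all the blocks through a triple, and in one of them, say $\Lambda$, $\tau$ fixes exactly one block.

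Put $C=C_H(E)$. The stabilizer $C_\Lambda$ and the components other than $E_1$ centralize $\tau$, so they fix that block. Being normalized by $E$, they act trivially on $\Lambda$. Since $H$ permutes the $E$-orbits transitively, on each orbit only one component acts non-trivially, and the stabilizer in $C$ of each orbit acts trivially on it.

No non-identity element fixes half of $\cB_\Delta$. Hence $E=E_1$ and $C\cap L=1$, so $E$ is simple. By Theorem \ref{facts}(1), $|H:EC|\leq|\Out(E)|<\lambda<|X|$, and so $C\neq1$. Therefore $C\cong C^\Delta$ contains a normal subgroup $V$ of $H$ mapping isomorphically onto $T$. As $c\nmid ch/3$, some non-identity element of $V$ stabilizes an $E$-orbit, and so fixes its blocks. This contradicts Lemma \ref{semireg}.
\end{proof}

\begin{lemma}\label{fitting}
The order of the Fitting subgroup $F$ of $L$ divides $3\cdot5^3$.
\end{lemma}

\begin{proof}
Let $N=O_p(L)\neq1$. By (\ref{burn}) we have $\ell(N)>1$, so $p\mid\lambda$. As $N$ fixes no point outside $\Delta$, $p$ also divides $v-c=ch(\lambda-1)/2$. Hence $p=3$ or $5$. If $p=3$, then $\ell(N)=3$, and (\ref{burn}) gives $|N|=3$.

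Suppose that $p=5$ and $|N|\geq625$. From $5\mid3^a-6$ we get $4\mid a$, so $a\geq8$. Then (\ref{burn}) gives $\ell(N)>125$. Hence $125\mid\lambda$ and $25\nmid h$. Let $\omega_i>1$ be the length of the $N$-orbits in the $H$-orbit of length $chw_i$; it divides $5w_i$. The orbit-counting lemma on $\cP\setminus\Delta$ yields
\[
\sum_iw_i\left(\frac1{\omega_i}-\frac1{|N|}\right)<1,
\]
where no term is negative. For $j=1,2,3$, write the sum of the $w_i$ with $\omega_i=5^j$ as $5^{j-1}n_j$. The remaining $w_i$ are divisible by $125$. Therefore
\[
124n_1+120n_2+100n_3<625,\qquad n_1+5n_2+25n_3\equiv\frac{\lambda-1}2\equiv62\pmod{125}.
\]
The inequality gives $n_j\leq6$. The congruence then forces $n_1=n_2=n_3=2$, which violates the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{comp}, $C_L(F)\leq F$. By Lemma \ref{fitting}, $|\Aut(F)|$ divides $2|GL_3(5)|=2^8\cdot3\cdot5^3\cdot31$. Hence the part $\ell'$ of the odd number $\ell(L)$ that is coprime to $3$ divides $5^6\cdot31$. Let $\widetilde T$ be the pre-image of $T$ in $H$. We finish in three steps.

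\medskip
\noindent\textbf{(1). The $\widetilde T$-orbits on $\cB_\Delta$ have length $c\ell'$.}
Their common length is $\ell(L)$ times a power of $3$, and it divides $ch\mu$. So it suffices to show that $c$ divides it. This is clear if $3\mid\ell(L)$, because a triple has $c$ or $c/3$ translates. Otherwise $F$ is a $5$-group. Since $|X|\nmid|\Aut(F)|$, the normal subgroup $C_H(F)^\Delta$ of $X$ is non-trivial, and so contains $T$. Thus $C_{\widetilde T}(F)$ is a central extension of $T$ by $Z(F)$. Its Sylow $3$-subgroup is normal in $H$, and Lemma \ref{semireg} applies.

\medskip
\noindent\textbf{(2). The number $\rho=\mu/\ell'$ divides $5a$.}
Let $B\in\cB_\Delta$, and let $M$ be the image of $H_B$ in $X_0\cong H/\widetilde T$. By (1), $|X_0:M|=h\rho$. Identify $\Delta$ with $T$. The sum of the three points of $B\cap\Delta$ is unchanged by translations, so $M$ fixes it. If this sum is zero, the triple is a line and $M$ preserves its direction. In either case $M$ lies in the stabilizer $A\leq X_0$ of a subgroup $\langle u\rangle$ of order $3$, and $|A:M|=\rho$.

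Apply Theorem \ref{list} to $T:\langle X_0,-1\rangle$. In the case of $SL_2(13)$, $|A|$ divides $6$ and so $\rho=1$. Otherwise $c=q^e$, and $X_0$ has a normal subgroup $S=SL_e(q)$ or $Sp_e(q)$, as these groups have no subgroup of index $2$. The stabilizer $S_u$ is normal in $A$, with index dividing $2(q-1)a$.

We claim that $S_u\leq M$. The index $|S_u:S_u\cap M|$ divides $\rho$, so $M$ contains $O_3(S_u)$. This proves the claim if $e\leq2$. For $e\geq3$, the group $S_u/O_3(S_u)$ is $SL_{e-1}(q)$ or $Sp_{e-2}(q)$. If the claim fails, then by Theorem \ref{facts}(3) the index of one of its maximal parabolic subgroups divides $\mu$. In the symplectic case these indices are even, whereas $\mu$ is odd. In the linear case the index is the number of $j$-subspaces of $\F_q^{e-1}$, where $0<j<e-1$. The orbits of a Singer cycle show that it is divisible by
\[
b=\frac{q^{e-1}-1}{q^{\gcd(e-1,j)}-1}\geq q+1.
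\]
Then $b$ divides both $q^{e-1}-1$ and $\lambda=q^e-6$, and hence $q-6$. This is impossible, since $0<|q-6|\leq q$.

So $S_u\leq M$, and $\rho\mid(q-1)a$. As $\gcd(\lambda,q-1)$ divides $5$, we obtain (2).

\medskip
\noindent\textbf{(3). The contradiction.}
By (2), $\mu=3^{a-1}-2$ divides $5^7\cdot31\cdot a$, so $a\leq16$. Now $25\mid\mu$ only if $a\equiv4\pmod{20}$, and $a\neq4$. Hence $\mu\mid155a$, and $a\leq7$. For $a=3,5,6,7$ we have $\mu=7,79,241,727$ respectively, and none of these divides $155a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{PZ}, \ref{t1} and \ref{t2}, the parameters of $\cD$ are $(45,12,3)$ or $(96,20,4)$. By \cite[Corollary 1.2]{P}, the design of \cite[Construction 4.2]{P} is the only $2$-$(45,12,3)$ design with a flag-transitive, point-imprimitive group. By \cite{LPR}, the four designs constructed there are the only flag-transitive $2$-$(96,20,4)$ designs.
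\end{proof}

\end{document}
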